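# Banach spaces whose set of norm-attaining functionals is a vector space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Banach space is Asplund whenever its norm-attaining functionals form a vector space. In particular, no equivalent norm on $C[0,1]$, $L_1[0,1]$ or $\ell_\infty$ has this property. For separable spaces there is a converse up to quotients: a separable Banach space has separable dual if and only if it is isomorphic to a quotient of a space whose norm-attaining functionals form a vector space. To obtain the converse, we show that every Banach space with separable dual is isomorphic to a quotient of a subspace of $C(K)$ for some countable compact space $K$.

## 1. Introduction

All Banach spaces in this paper are real. The dual of $X$ is denoted by $X^*$, its closed unit ball by $B_X$, and its unit sphere by $S_X$. The set $\mathrm{NA}(X,\mathbb R)$ of *norm-attaining functionals* consists of those $f\in X^*$ such that $f(x)=\|f\|$ for some $x\in B_X$. It is dense in $X^*$ by the Bishop–Phelps theorem, and by James's theorem it equals $X^*$ precisely when $X$ is reflexive.

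The space $X$ is *Asplund* if each of its separable subspaces has separable dual, a property which passes to quotients. A *countable boundary* of $X$ is a sequence $(f_k)$ in $B_{X^*}$ such that $\|x\|=\max_k|f_k(x)|$ for every $x\in X$. By results of Fonf, a separable space has an equivalent norm with a countable boundary if and only if it is isomorphically polyhedral (see [5, Section 6]).

The algebraic structure of $\mathrm{NA}(X,\mathbb R)$ can be very poor. Read [15] renormed $c_0$ so that it has no proximinal subspace of codimension two, and Rmoutil [16] proved that the norm-attaining functionals of this space contain no plane. The construction was extended to many spaces containing $c_0$ in [10]. More recently, Martín [13] found a renorming of $c_0$ for which each plane of the dual contains at most two lines of norm-attaining functionals.

The paper [13] ends by pointing to the opposite situation, in which $\mathrm{NA}(X,\mathbb R)$ is a vector space. Apart from reflexive spaces, this occurs for $c_0$, for $c_0$-sums of reflexive spaces, and for the space of compact operators on $\ell_2$. Bandyopadhyay and Godefroy [2] showed in 2006 that some spaces admit no equivalent norm of this kind. The standard obstruction comes from Baire category: if $X$ has the Radon–Nikodým property, then $\mathrm{NA}(X,\mathbb R)$ is residual and therefore spans $X^*$, so it can be a vector space only when $X$ is reflexive. This reasoning does not apply to $C[0,1]$ or $\ell_\infty$, since both have equivalent norms whose norm-attaining functionals span a proper subspace of the dual [10, Theorem 4.1].

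Our purpose is to prove that **every Banach space for which $\mathrm{NA}(X,\mathbb R)$ is a vector space is Asplund, and that every separable Asplund space is isomorphic to a quotient of such a space** (Theorem 1). We also obtain the following.

- The spaces with separable dual are, up to isomorphism, exactly the quotients of subspaces of $C(K)$ with $K$ countable and compact (Corollary 2). The size of $K$ is controlled by the Szlenk index (Proposition 6).
- A separable $L_1$-predual can be renormed so that its norm-attaining functionals form a vector space if and only if its dual is separable (Corollary 4).
- If $X$ is separable and $\mathrm{NA}(X,\mathbb R)$ is a vector space, then $X^*$ has no proper closed $1$-norming subspace (Proposition 5).

The first item has a history of its own. Leung [12] constructed an isomorphically polyhedral space with quotient $\ell_2$. Gasparis [6] obtained, as quotients of such spaces, all spaces with a shrinking unconditional basis satisfying an upper $p$-estimate for some $p>1$. Argyros and Raikoftsalis [1] proved that every separable reflexive space is a quotient of a $c_0$-saturated space. Corollary 2 identifies all quotients of separable isomorphically polyhedral spaces.

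Several ideas in the proofs are borrowed. The choice of almost minimizing convex combinations in Lemma 2 is that of James [9] and Simons [17]. It was used to obtain separability of duals by Godefroy [7], and the Asplund property by Contreras and Payá [4]. That argument produces infinite sums, under which $\mathrm{NA}(X,\mathbb R)$ need not be stable, so we run it simultaneously with a Bishop–Phelps construction. Lemma 3 is a version of a lemma of Zippin [19], for which we give a direct proof, and we apply it as in the usual proof of Grothendieck's compactness principle. The weights at the beginning of the proof of Lemma 4 are a standard device in polyhedral renorming.

Subsection 2.2 discusses proximinality and finite-rank operators, and lists some open problems.

## 2. The main result

**Theorem 1.** *Let $X$ be a Banach space.*

*(a) If $\mathrm{NA}(X,\mathbb R)$ is a vector space, then $X$ is Asplund.*

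*(b) If $X^*$ is separable, then there are a countable compact space $K$, a closed subspace $Z$ of $C(K)$, and a bounded linear operator from $Z$ onto $X$. Moreover, $Z$ has an equivalent norm whose norm-attaining functionals form a vector space.*

We use four known results.

- **(T1)** [9] A bounded closed convex subset of a Banach space is weakly compact if every functional attains its supremum on it.
- **(T2)** [3] Let $Y$ be a Banach space, $y\in B_Y$, $g\in Y^*$ and $a,b>0$. If $\|g\|-g(y)\le ab$, then there are $y'\in B_Y$ and $g'\in Y^*$ with $\|y'-y\|\le a$, $\|g'-g\|\le b$ and $g'(y')=\|g'\|$.
- **(T3)** [14] Every non-empty weakly compact set has non-empty relatively weakly open subsets of arbitrarily small diameter.
- **(T4)** [8, 18] Every separable subspace of $X$ is contained in a separable closed subspace $Y$ which admits an *extension operator*. This means a linear map $\Phi\colon Y^*\to X^*$ such that $(\Phi g)|_Y=g$ and $\|\Phi g\|=\|g\|$ for all $g\in Y^*$.

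Distances and diameters always refer to the norm. The first two lemmas below are needed for (a), and the other two for (b).

**Lemma 1.** *If $\mathrm{NA}(X,\mathbb R)$ is a vector space and $x\in S_X$, then the set $J(x)=\{f\in B_{X^*}: f(x)=1\}$ is weakly compact.*

*Proof.* Give $J(x)$ the weak-star topology and define $T\colon X\to C(J(x))$ by $(Tz)(f)=f(z)$. The adjoint $T^*$ sends probability measures into $J(x)$. Hence its range lies in $\operatorname{span}J(x)\subseteq\mathrm{NA}(X,\mathbb R)$, and every functional on $C(J(x))$ attains its supremum on $\overline{T(B_X)}$. By (T1), $T$ is weakly compact, and so is $T^*$ by Gantmacher's theorem. Since $J(x)$ is weakly closed and is the image under $T^*$ of the Dirac measures, it is weakly compact. $\square$

The next lemma is our way of producing functionals which do not attain their norm.

**Lemma 2.** *Let $Y$ be a closed subspace of $X$ with an extension operator $\Phi$. Let $f\in S_{Y^*}\cap\mathrm{NA}(Y,\mathbb R)$, $w\in X^*$ and $\varepsilon>0$. Suppose that $D_1\supseteq D_2\supseteq\cdots$ are convex subsets of $B_{Y^*}$ such that:*

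*(i) every $g\in B_{Y^*}$ with $\|g-f\|<\varepsilon$ belongs to the weak-star closure of every $D_k$;*

*(ii) there is a number $\theta<d:=\operatorname{dist}(w,\Phi(D_1))$ such that*
$$\limsup_k\,(\Phi e_k-w)(x)\le\theta$$
*whenever $x\in B_X$ and $e_k\in D_k$ for all $k$.*

*Then there are $g\in\mathrm{NA}(Y,\mathbb R)$ and $c>0$ such that $\Phi g-\Phi f-cw\notin\mathrm{NA}(X,\mathbb R)$.*

*Proof.* Fix $0<\delta\le c\le 1/4$ with $3c<\varepsilon$ and $3\delta/c<d-\theta$, and put
$$\beta_k=c\,2^{-k},\qquad \delta_k=\delta\,4^{-k}\qquad(k\ge1).$$
Then $\sum_{j\ge k}\beta_j=2\beta_k$, $\sum_{j\ge k}\delta_j=\frac43\delta_k$ and $\sum_{k\ge1}\delta_k/\beta_k=\delta/c$. For $y\in B_Y$, write $\gamma_y(g)=\|g\|-g(y)$. This function is sublinear on $Y^*$ and satisfies $0\le\gamma_y(g)\le2\|g\|$.

*The construction.* We define $g_k\in Y^*$, $y_k\in B_Y$ and $G_k\in X^*$ with $g_k(y_k)=\|g_k\|$. Start with $g_0=f$, a point $y_0$ at which $f$ attains its norm, and $G_0=0$. At stage $k\ge1$, consider the convex set
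$$C_k=\{e\in D_k:\ e(y_{j-1})>1-12\delta_j\ \text{ for } j=1,\dots,k\},$$
which we show below to be non-empty. Put
$$V_k=\inf_{e\in C_k}\|G_{k-1}+2\beta_k(\Phi e-w)\|.$$
Choose $e_k\in C_k$ such that $u_k=\Phi e_k-w$ satisfies
$$\|G_{k-1}+2\beta_ku_k\|\le V_k+\delta_k.\tag{1}$$
Since $\gamma_{y_{k-1}}(g_{k-1}+\beta_ke_k)\le12\beta_k\delta_k$, (T2) provides $y_k\in B_Y$ and $h_k\in Y^*$ with $\|y_k-y_{k-1}\|\le12\beta_k$ and $\|h_k\|\le\delta_k$ such that
$$g_k:=g_{k-1}+\beta_ke_k+h_k$$
satisfies $g_k(y_k)=\|g_k\|$. Finally, set
$$G_k=G_{k-1}+\beta_ku_k+\Phi h_k.$$

*The set $C_k$ is non-empty.* The previous stages give $\|g_{k-1}-f\|\le c+\delta/3\le 4c/3$. Hence $\|g_{k-1}\|\ge1/2$, and $\bar g=g_{k-1}/\|g_{k-1}\|$ satisfies $\|\bar g-f\|\le 8c/3<\varepsilon$. For $1\le j\le k$, sublinearity and $\gamma_{y_{j-1}}(g_{j-1})=0$ yield
$$\gamma_{y_{j-1}}(g_{k-1})\le\sum_{i=j}^{k-1}(12\beta_i\delta_j+2\delta_i)\le 3\delta_j+\tfrac83\delta_j<6\delta_j.$$
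So $\bar g$ satisfies the $k$ strict inequalities in the definition of $C_k$. By (i), some element of $D_k$ satisfies them too.

*The limits.* The sequences $(g_k)$, $(y_k)$ and $(G_k)$ converge in norm, say to $g$, $y$ and $G$. We have $g(y)=\|g\|$, so $g\in\mathrm{NA}(Y,\mathbb R)$, and
$$G=\Phi g-\Phi f-cw.$$

*The functional $G$ does not attain its norm.* If $e\in C_{k+1}$, then $(e_k+e)/2\in C_k$ and
$$G_k+2\beta_{k+1}(\Phi e-w)=G_{k-1}+2\beta_k\Big(\Phi\Big(\frac{e_k+e}{2}\Big)-w\Big)+\Phi h_k.$$
Therefore
$$V_{k+1}\ge V_k-\delta_k.\tag{2}$$
Since $G_k-\Phi h_k$ is the midpoint of $G_{k-1}$ and $G_{k-1}+2\beta_ku_k$, inequality (1) gives
$$\|G_k\|\le\tfrac12\|G_{k-1}\|+\tfrac12V_k+\tfrac32\delta_k.\tag{3}$$
Put $\Delta_k=V_k-\|G_{k-1}\|$. From (2) and (3) we get $\Delta_{k+1}\ge\frac12\Delta_k-3\delta_k$, that is,
$$\frac{\Delta_{k+1}}{2\beta_{k+1}}\ge\frac{\Delta_k}{2\beta_k}-\frac{3\delta_k}{\beta_k}.$$
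As $\Delta_1=V_1\ge2\beta_1d$, it follows that
$$\frac{\Delta_k}{2\beta_k}\ge d-\frac{3\delta}{c}\qquad(k\ge1).\tag{4}$$
Moreover, $V_k\to\|G\|$, so (2) implies $\|G\|\ge V_k-\frac43\delta_k$.

Suppose that $G(x)=\|G\|$ for some $x\in B_X$. Then
$$\sum_{j\ge k}\beta_ju_j(x)=(G-G_{k-1})(x)-\sum_{j\ge k}(\Phi h_j)(x)\ge\|G\|-\|G_{k-1}\|-\tfrac43\delta_k\ge\Delta_k-\tfrac83\delta_k.$$
Divide by $2\beta_k=\sum_{j\ge k}\beta_j$, use (4), and let $k\to\infty$. Since $\delta_k/\beta_k\to0$, we obtain
$$\limsup_j u_j(x)\ge d-3\delta/c>\theta,$$
which contradicts (ii). $\square$

In the following lemma, $[-1,1]^{\mathbb N}$ carries the product topology, whereas the approximation is uniform.

**Lemma 3.** *Let $X^*$ be separable and let $(x_i)$ be a sequence in $B_X$. For $f\in B_{X^*}$ write $\hat f=(f(x_i))_i$. For every $\varepsilon>0$ there is a countable compact set $L\subseteq[-1,1]^{\mathbb N}$ such that each $f\in B_{X^*}$ satisfies $\|\hat f-t\|_\infty\le\varepsilon$ for some $t\in L$.*

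*Proof.* Give $B_{X^*}$ the weak-star topology. Call a compact set $C\subseteq B_{X^*}$ *good* if some countable compact set $L$ has the required property for all $f\in C$. Finite unions and compact subsets of good sets are good.

*Claim. Let $C$ be compact and let $D\subseteq C$ be non-empty with $\operatorname{diam}D<\varepsilon$. If every compact subset of $C\setminus D$ is good, then $C$ is good.*

Fix $f_0\in D$. For each $i$, the set
$$C_i=\{f\in C:|f(x_i)-f_0(x_i)|\ge\varepsilon\}$$
is compact and disjoint from $D$, so it is good. Take a countable compact set witnessing this, and replace the first $i-1$ coordinates of each of its elements by those of $\hat f_0$. The resulting set $H_i$ is countable and compact. Every neighbourhood of $\hat f_0$ contains all but finitely many of the $H_i$, so
$$L=\{\hat f_0\}\cup\bigcup_iH_i$$
is countable and compact. If $f\in C$ belongs to no $C_i$, then $\|\hat f-\hat f_0\|_\infty\le\varepsilon$. Otherwise, let $i$ be the least index with $f\in C_i$. Then $\hat f$ is within $\varepsilon$ of an element of $H_i$. This proves the claim.

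Let $U$ be the union of all open subsets of $B_{X^*}$ whose closure is good. Every compact subset of $U$ is good, so it suffices to prove that $F=B_{X^*}\setminus U$ is empty.

Suppose it is not. The compact set $F$ is covered by countably many closed balls of radius $\varepsilon/3$, and these are weak-star closed. By Baire's theorem and regularity, there is an open set $V\subseteq B_{X^*}$ with $V\cap F\ne\emptyset$ and $\operatorname{diam}(\overline V\cap F)<\varepsilon$. The claim, applied to $C=\overline V$ and $D=\overline V\cap F$, shows that $\overline V$ is good. Thus $V\subseteq U$, a contradiction. $\square$

**Lemma 4.** *If a Banach space $Z$ has a countable boundary $(f_k)$, then it has an equivalent norm $p$ with*
$$\mathrm{NA}((Z,p),\mathbb R)=\operatorname{span}\{f_k:k\in\mathbb N\}.$$

*Proof.* Fix $\eta>0$ and an integer $n_0\ge2$. Replace $f_k$ by $(1+\eta/k)f_k$, and replace the norm by $\sup_k|f_k(\cdot)|$, computed with the new functionals. Because the original supremum was attained, we now have
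$$\|z\|=\sup_k|f_k(z)|>\limsup_k|f_k(z)|\qquad(z\ne0).$$
For $n\ge n_0$, define
$$\pi_n(z)=(f_1(z),\dots,f_n(z)),\qquad O_n=\Big\{z\in Z:\sup_{k>n}|f_k(z)|<1-\frac1n\Big\},\qquad P_n=\overline{\pi_n(B_Z\cap O_n)}.$$
The sets $O_n$ are open, absolutely convex and increasing, and they cover $B_Z$. Each $P_n$ is a compact absolutely convex subset of $[-1,1]^n\cap\pi_n(Z)$. We claim that
$$P_n\subseteq\pi_n(B_Z\cap O_{n+1}).\tag{5}$$
Let $a\in P_n$ and take $z_j\in B_Z\cap O_n$ with $\pi_n(z_j)\to a$. Since $\pi_n$ has a linear right inverse on its finite-dimensional range, there are $z_j'$ with $\pi_n(z_j')=a$ and $\|z_j'-z_j\|\to0$. We have $|f_k(z_j')|\le1$ for $k\le n$, and $\sup_{k>n}|f_k(z_j')|<1-\frac1{n+1}$ for large $j$. This gives (5).

The set
$$B=\{z\in B_Z:\pi_n(z)\in P_n\text{ for all }n\ge n_0\}$$
is closed, bounded and absolutely convex, and it contains every $z$ with $\|z\|<1-1/n_0$. Let $p$ be the equivalent norm with unit ball $B$. For $n\ge n_0$, consider the compact set
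$$R_n=\{a\in P_n:(a_1,\dots,a_j)\in P_j\text{ for }n_0\le j\le n\}.$$
Every $z\in B_Z\cap O_{n+1}$ satisfies $\pi_j(z)\in P_j$ for all $j>n$. Together with (5), this shows that
$$\pi_n(B)=R_n.\tag{6}$$
Hence every linear combination of $f_1,\dots,f_n$ attains its supremum on $B$.

Conversely, suppose that $f\in Z^*$ attains its supremum on $B$ at $z$, and choose $n\ge n_0$ with $z\in O_n$. If $v\in\ker\pi_n$ is small enough, then $z\pm v\in O_n$ and $\pi_n(z\pm v)=\pi_n(z)\in R_n$. It follows that $z\pm v\in B_Z\cap O_n$, and therefore $z\pm v\in B$. So $f$ vanishes on $\ker\pi_n$, that is, $f\in\operatorname{span}\{f_1,\dots,f_n\}$. $\square$

*Proof of Theorem 1.* Steps 1–4 prove (a), and Steps 5–7 prove (b).

*Step 1.* Suppose that $\mathrm{NA}(X,\mathbb R)$ is a vector space and that $X$ is not Asplund. Applying (T4) to a separable subspace with non-separable dual, we get a separable closed subspace $Y$ with non-separable dual and with an extension operator $\Phi$. Note that
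$$\Phi(\mathrm{NA}(Y,\mathbb R))\subseteq\mathrm{NA}(X,\mathbb R).\tag{7}$$

*Step 2.* Let $(U_i)$ be a countable base of non-empty sets for the weak-star topology of $B_{Y^*}$. The map
$$\iota(g)=\big(g,(\operatorname{dist}(g,U_i))_i\big)\qquad(g\in B_{Y^*})$$
takes values in the separable metrizable space $(B_{Y^*},w^*)\times\mathbb R^{\mathbb N}$. Hence there is a countable set $A\subseteq B_{Y^*}$ such that $\iota(A)$ is dense in $\iota(B_{Y^*})$.

Since $Y^*$ is not separable, Riesz's lemma and the Bishop–Phelps theorem give $f\in S_{Y^*}$ and $y_0\in S_Y$ with
$$f(y_0)=1,\qquad\operatorname{dist}(f,\operatorname{span}A)>4/5.\tag{8}$$
Choose $f_n\in A$ with $\iota(f_n)\to\iota(f)$. Thus
$$f_n\xrightarrow{w^*}f,\qquad\operatorname{dist}(f_n,U_i)\longrightarrow\operatorname{dist}(f,U_i)\quad\text{for every }i.\tag{9}$$

*Step 3.* Let $\Lambda$ be the set of weak-star cluster points of $(\Phi f_n)$ in $B_{X^*}$. Each of them extends $f$, so $\Lambda\subseteq J(y_0)$. By Lemma 1, $\Lambda$ is weakly compact, and so its weak and weak-star topologies coincide. By (T3), there are $w\in\Lambda$ and a weak-star closed neighbourhood $W$ of $w$ with $\operatorname{diam}(W\cap\Lambda)\le1/5$.

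Infinitely many terms $\Phi f_n$ belong to $W$. We pass to that subsequence, which still satisfies (9). All its cluster points lie in $W\cap\Lambda$, so
$$\limsup_n\,(\Phi f_n-w)(x)\le1/5\qquad(x\in B_X).\tag{10}$$
Observe also that $w|_Y=f$ and $w\in J(y_0)\subseteq\mathrm{NA}(X,\mathbb R)$.

*Step 4.* We verify the hypotheses of Lemma 2 for $\varepsilon=1/5$, $\theta=2/5$ and the decreasing convex sets
$$D_k=\big\{e\in B_{Y^*}:\operatorname{dist}(e,\operatorname{conv}\{f_n:n\ge k\})<1/5\big\}.$$
Let $g\in B_{Y^*}$ with $\|g-f\|<1/5$, and let $U_i$ contain $g$. Then $\operatorname{dist}(f,U_i)<1/5$, so by (9) we have $\operatorname{dist}(f_n,U_i)<1/5$ for all large $n$. Hence $U_i$ meets every $D_k$, which proves (i).

For $e\in D_1$, (8) gives $\|\Phi e-w\|\ge\|e-f\|>3/5$, so $d\ge3/5$. If $e_k\in D_k$ and $x\in B_X$, then
$$(\Phi e_k-w)(x)\le\tfrac15+\sup_{n\ge k}(\Phi f_n-w)(x),$$
and (ii) follows from (10).

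Lemma 2 now provides $g\in\mathrm{NA}(Y,\mathbb R)$ and $c>0$ such that $\Phi g-\Phi f-cw$ does not attain its norm. However, $\Phi g$, $\Phi f$ and $w$ all attain their norms, by (7) and Step 3. This contradiction proves (a).

*Step 5.* Assume now that $X^*$ is separable. Fix $\delta>0$ and a dense sequence $(x_i)$ in $B_X$. For $n\ge1$, let $L_n$ be given by Lemma 3 with $\varepsilon=\delta4^{-n}$, and define
$$M_n=\big\{\delta^{-1}2^n(s-t):\ s\in L_{n+1},\ t\in L_n,\ \|s-t\|_\infty\le2\delta4^{-n}\big\}.$$
The condition on $(s,t)$ is closed in the product topology, so $M_n$ is countable and compact. Its elements have supremum norm at most $2^{1-n}$. Therefore
$$K=\{0\}\cup L_1\cup\bigcup_{n\ge1}M_n$$
is a countable compact subset of $[-1,1]^{\mathbb N}$.

*Step 6.* Let $z_i\in B_{C(K)}$ be the $i$-th coordinate function, and let $Z$ be the closed linear span of the $z_i$. Given $f\in B_{X^*}$, choose $t_n\in L_n$ with $\|\hat f-t_n\|_\infty\le\delta4^{-n}$. Then $v_n=\delta^{-1}2^n(t_{n+1}-t_n)$ belongs to $M_n$, and
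$$\hat f=t_1+\delta\sum_{n\ge1}2^{-n}v_n.$$
For a finite sum $z=\sum_ia_iz_i$, this gives
$$\Big|f\Big(\sum_ia_ix_i\Big)\Big|=\Big|z(t_1)+\delta\sum_{n\ge1}2^{-n}z(v_n)\Big|\le(1+\delta)\|z\|.$$
So $Qz_i=x_i$ defines a linear operator $Q\colon Z\to X$ with $\|Q\|\le1+\delta$. The closure of $Q(B_Z)$ contains $B_X$. As in the proof of the open mapping theorem, it follows that $Q(B_Z)$ contains the open unit ball of $X$. In particular, $Q$ is onto.

*Step 7.* The evaluations at the points of $K$ form a countable boundary of $Z$, so Lemma 4 provides the required norm. $\square$

### 2.1. Consequences and further results

The two parts of the theorem combine into a characterization.

**Corollary 2.** *For a separable Banach space $X$, the following are equivalent:*

1. *$X^*$ is separable;*
2. *$X$ is isomorphic to a quotient of a closed subspace of $C(K)$ for some countable compact space $K$;*
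3. *$X$ is isomorphic to a quotient of a separable isomorphically polyhedral space;*
4. *$X$ is isomorphic to a quotient of a Banach space whose norm-attaining functionals form a vector space.*

*Proof.* Theorem 1(b) gives (1)$\Rightarrow$(2). Fonf's characterization gives (2)$\Rightarrow$(3) and, together with Lemma 4, (3)$\Rightarrow$(4). Since quotients of Asplund spaces are Asplund, Theorem 1(a) gives (4)$\Rightarrow$(1). $\square$

**Remark 3.** The isomorphism constant in (4) can be taken arbitrarily close to $1$. It suffices to choose $\delta$ small in Step 5, and $\eta$ and $1/n_0$ small in Lemma 4. On the other hand, the passage to a quotient cannot be omitted. James's quasi-reflexive space has separable dual, but it is non-reflexive and has the Radon–Nikodým property, so in no equivalent norm do its norm-attaining functionals form a vector space.

In some classes of spaces, the renorming problem itself has a complete solution.

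**Corollary 4.** *A separable $L_1$-predual has an equivalent norm whose norm-attaining functionals form a vector space if and only if its dual is separable. In particular, for a compact metric space $K$, the space $C(K)$ has such a norm if and only if $K$ is countable. A weakly sequentially complete space, or a Grothendieck space, has such a norm if and only if it is reflexive.*

*Proof.* If an $L_1$-predual has separable dual, then this dual is isometric to $\ell_1$ or to some $\ell_1^n$. The extreme points of the dual ball then form a countable boundary, and Lemma 4 applies. The converse is Theorem 1(a).

An Asplund space contains no copy of $\ell_1$, so by Rosenthal's theorem it is reflexive if it is weakly sequentially complete. Its dual ball is weak-star sequentially compact, so it is also reflexive if it is a Grothendieck space. $\square$

For separable spaces, Lemma 2 also gives isometric information.

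**Proposition 5.** *Let $X$ be separable and suppose that $\mathrm{NA}(X,\mathbb R)$ is a vector space. Then every weak-star dense convex subset $D$ of $B_{X^*}$ is norm dense in $B_{X^*}$. In particular, $X^*$ has no proper closed $1$-norming subspace.*

*Proof.* Otherwise, the norm closure of $D$ misses a point of $S_{X^*}$. By the Bishop–Phelps theorem, there is $f\in S_{X^*}\cap\mathrm{NA}(X,\mathbb R)$ with $2\varepsilon:=\operatorname{dist}(f,D)>0$. Let $(x_i)$ be dense in $B_X$ and put
$$D_k=\{e\in D:(e-f)(x_i)<\varepsilon\text{ for }i\le k\}.$$
Condition (i) of Lemma 2 holds because $D$ is weak-star dense. If $e_k\in D_k$, then $\limsup_k(e_k-f)(x)\le\varepsilon$ for $x=x_i$, and hence for every $x\in B_X$. So the lemma applies with $Y=X$, $\Phi=\mathrm{Id}$, $w=f$ and $\theta=\varepsilon$. It gives a norm-attaining $g$ and $c>0$ such that $g-(1+c)f$ does not attain its norm, which is impossible. $\square$

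Next, we estimate the size of $K$. For a weak-star compact set $C$ and $\eta>0$, let $s_\eta(C)$ be obtained by removing from $C$ all relatively weak-star open subsets of diameter at most $\eta$, and let $s_\eta^\alpha$ denote the transfinite iterates. The Szlenk index $\operatorname{Sz}(X)$ is the least $\alpha$ such that $s_\eta^\alpha(B_{X^*})=\emptyset$ for all $\eta>0$. We write $L^{(\alpha)}$ for the Cantor–Bendixson derivatives of $L$.

**Proposition 6.** *Let $\xi\ge1$ be a countable ordinal. Every separable Banach space $X$ with $\operatorname{Sz}(X)\le\omega^\xi$ is isomorphic to a quotient of a closed subspace of $C([0,\omega^{\omega^\xi}])$.*

*Proof.* The hypothesis implies that $X^*$ is separable. In the setting of Lemma 3, put $\eta=\varepsilon/2$. We show by induction on $\alpha$ that if $s_\eta^\alpha(C)=\emptyset$, then $C$ is good with a witness $L$ satisfying $L^{(\alpha)}=\emptyset$.

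The case $\alpha=0$ is trivial, and limit ordinals are handled by compactness. If $\alpha=\beta+1$, write $C$ as a finite union of compact sets $C'$ for which $D=C'\cap s_\eta^\beta(C)$ is empty or has diameter at most $\eta$. Every compact set $E\subseteq C'\setminus D$ satisfies $s_\eta^\beta(E)=\emptyset$. If $D$ is empty, the induction hypothesis applies to $C'$ itself. Otherwise, we may take $H_i^{(\beta)}=\emptyset$ in the proof of the claim, because continuous images of countable compact spaces do not have larger height. Then $L^{(\beta)}\subseteq\{\hat f_0\}$. Taking the finite union of these witnesses completes the induction.

By compactness, each $L_n$ in Step 5 can thus be chosen of height less than $\omega^\xi$. The same is then true of $L_{n+1}\times L_n$, since natural sums of ordinals below $\omega^\xi$ remain below $\omega^\xi$, and hence of $M_n$. Therefore $K^{(\omega^\xi)}\subseteq\{0\}$. By the Mazurkiewicz–Sierpiński theorem, $K$ is homeomorphic to $[0,\gamma]$ for some $\gamma\le\omega^{\omega^\xi}$, so $C(K)$ embeds isometrically in $C([0,\omega^{\omega^\xi}])$. $\square$

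### 2.2. Proximinality, finite-rank operators and open problems

With respect to best approximation, the norms of Lemma 4 are opposite to those of [13, 15]: every finite intersection $M$ of proximinal hyperplanes of $(Z,p)$ is proximinal. Indeed, $M^\perp\subseteq\operatorname{span}\{f_1,\dots,f_n\}$ for some $n$. By (6), the image of $B$ in $Z/M$ is compact, so it is the whole closed unit ball of the quotient.

For the same reason, every operator on $(Z,p)$ which factors through some $\pi_n$ attains its norm. Since the $f_k$ span a dense subspace of $Z^*$, these operators are dense among the finite-rank ones. This is an instance of the results in [11].

We have not obtained an intrinsic description of the spaces which admit an equivalent norm whose norm-attaining functionals form a vector space. The following questions seem to be the next ones to decide.

**Open Problem 7.** Let $\mathcal V$ be the class of Banach spaces whose norm-attaining functionals form a vector space.

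1. Does every non-reflexive member of $\mathcal V$ contain $c_0$?
2. Is every space with separable dual isomorphic to a subspace of a member of $\mathcal V$?
3. Is every non-separable Asplund space isomorphic to a quotient of a member of $\mathcal V$?
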